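# The exact vanishing range of the homotopy sheaves of the motivic sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every field we determine exactly which bigraded homotopy sheaves of the motivic sphere spectrum vanish. In each positive Milnor–Witt stem we find the last weight in which the sphere differs from the η-inverted sphere. We also compute the top nonzero sheaf of every bounded stem beyond the first. It is constant and depends only on the stem modulo 8. This gives the optimal form of the vanishing theorem of Ormsby, Röndigs and Østvær.

## 1. Introduction

Let $F$ be a field of exponential characteristic $e$. Write $\mathbf 1$ for the motivic sphere spectrum over $F$ and $\hat{\mathbf 1}$ for its completion at the Hopf map $\eta$. Let $\underline\pi_{m+n\alpha}X$ be the Nisnevich sheaf associated with $U\mapsto[S^m\wedge\mathbb G_m^{\wedge n}\wedge U_+,X]$. We call $m$ the (Milnor–Witt) *stem* and $n$ the *weight*. The classical stable stems are denoted $\pi_m^{\rm top}$.

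### Previous results

Morel [Mo] showed that $\underline\pi_{m+n\alpha}\mathbf 1$ is zero for $m<0$ and is $\underline K^{MW}_{-n}$ for $m=0$. Röndigs, Spitzweck and Østvær [RSØ1, RSØ2] computed the stems $m=1,2$ in characteristic $\neq2$, after inverting $e$.

For general $m$, Ormsby, Röndigs and Østvær [ORØ, Theorem 1.1] proved that if $e\ne2$, then $\underline\pi_{m+n\alpha}\hat{\mathbf 1}[1/e]=0$ whenever $m>0$, $m\equiv1,2\pmod4$ and
$$2n>\max\{3m+5,\,4m\}.\tag{1.1}$$
They deduced vanishing for $\mathbf 1[1/e]$ under further hypotheses, and stated that $\mathbf 1[1/e]$ agrees with its η-inversion in the range (1.1). They asked for the optimal bounds, and observed that all known top sheaves are constant [ORØ, §5].

Bachmann and Hopkins [BH1] later computed the homotopy of $\mathbf 1[\eta^{-1}]$ in characteristic $\ne2$. Completed motivic stems of many fields have been expressed through synthetic stems or Adams–Novikov Ext groups [BBX, BH2], which are themselves unknown in general.

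More is known over $\mathbb C$ after 2-completion. There the η-periodic range contains $2n>3m+5$ [AM, GI]. Andrews's $w_1$-periodic families [An], refined in [IKLRZ], show that this slope is optimal. I know of no earlier determination of the exact bound in all stems, over any field.

### New results

For $m\ge-1$ put
$$N(m)=\begin{cases}\lceil 3m/2\rceil+1& m\equiv2,3\pmod 8,\\ \lceil 3m/2\rceil&\text{otherwise,}\end{cases}\qquad \sigma(m)=N(m)-m.$$
The function $N$ is nondecreasing. The following table gives its values for $m=8k+r$. It also describes finite groups $T_m$, defined for $m\ge2$ in §2.

| $r$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $N(m)-12k$ | 0 | 2 | 4 | 6 | 6 | 8 | 9 | 11 |
| $\sigma(m)-4k$ | 0 | 1 | 2 | 3 | 2 | 3 | 3 | 4 |
| $T_m$ | $\mathbb Z/3\oplus{}$(2-group) | $\mathbb Z/24$ | $\mathbb Z/2$ | $\mathbb Z/2$ | $\mathbb Z/3$ | $\mathbb Z/3$ | $\mathbb Z/2$ | $\mathbb Z/2$ |

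The 2-group for $r=0$ is not needed, and we do not compute it.

**Theorem A.** *Let $F$ be any field, let $X$ be $\mathbf 1$ or $\hat{\mathbf 1}$, and let $m\ge1$. The map*
$$\underline\pi_{m+n\alpha}X\longrightarrow\underline\pi_{m+n\alpha}X[\eta^{-1}]$$
*is an isomorphism for $n>N(m)$ and is not injective for $n=N(m)$. If $m\ge2$ and $n=N(m)$, it is surjective and its kernel is the constant sheaf $T_m$.*

**Theorem B.** *If $\operatorname{char}F\ne2$, then $\underline\pi_{m+n\alpha}\mathbf 1=0$ if and only if either $m<0$, or $m>0$ and all of the following hold:*

1. *$m\equiv1$ or $2\pmod4$;*
2. *$F$ is not formally real, or $\pi_m^{\rm top}$ is a 2-group;*
3. *$n>N(m)$.*

*If $m\ge2$ satisfies (1) and (2), the top sheaf $\underline\pi_{m+N(m)\alpha}\mathbf 1$ is constant. Its value is $\mathbb Z/24,\ \mathbb Z/2,\ \mathbb Z/3,\ \mathbb Z/2$ for $m\equiv1,2,5,6\pmod 8$ respectively.*

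*If $\operatorname{char}F=2$, then $\underline\pi_{m+n\alpha}\mathbf 1=0$ if and only if $m<0$, or $m=1$ and $n>2$.*

**Corollary C.** *In [ORØ, Theorem 1.1], condition (1.1) can be replaced by $n>N(m)$. For $m\geq2$ with $m\equiv1,2\pmod 4$, the sheaf in weight $N(m)$ is $T_m[1/e]$.*

The range $n>N(m)$ is strictly larger than (1.1) in every stem, and the slope drops from $2$ to $3/2$. For example, [ORØ] obtain vanishing over formally real fields in stems 18 and 61 from weights 37 and 123 on. By Theorem B, vanishing starts exactly at weights 29 and 93.

We also obtain the optimal slope at each odd prime $p$. For $a\ge0$ and $\delta\in\{0,1\}$ put
$$\mu_p(2a+\delta)=a(p^2-p-2)+\delta(p-2),\qquad \sigma_p(m)=\max\{s\ge0:\mu_p(s)\le m\}.$$
Let $\hat{\mathbf 1}_{(p)}$ be the η-completion of the $p$-local sphere.

**Theorem D.** *Over any field, $\underline\pi_{m+n\alpha}\hat{\mathbf 1}_{(p)}=0$ for $m\ge0$ and $n>m+\sigma_p(m)$. If $m=\mu_p(s)$ with $s>0$, the sheaf in weight $m+s$ is the constant sheaf $\mathbb Z/p$.*

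The slope here is $1+\frac{2}{(p-2)(p+1)}$, compared with $1+\frac1{p-2}$ in [ORØ, Theorem 1.2].

### Method and dependencies

We apply the slice filtration to the fibre of $\mathbf 1\to\mathbf 1[\eta^{-1}]$, which avoids all slice differentials. The slopes alone follow from classical vanishing lines. The main work is the exact computation of the edge of the $\alpha_1$-torsion in the Adams–Novikov $E_2$-page (Theorem E).

In positive characteristic, the $e$-primary part of our statements uses the recent preprint [BH2] of Bachmann and Hopkins. After inverting $e$, Hoyois's theorem [Ho] suffices in its place.

## 2. The algebraic theorem

By *weight* we mean half the topological degree. Put
$$E_m^s=\operatorname{Ext}^{s,\,2(m+s)}_{MU_*MU}(MU_*,MU_*).$$
This group has stem $m$, filtration $s$ and weight $m+s$. Let $\alpha_1$ generate $E_0^1=\mathbb Z/2$, and let $\ell:E\to L=\alpha_1^{-1}E$ be the localization. We use two known facts.

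**(K1)** We have $E_0^0=\mathbb Z$, and all other $E^s_m$ are finite. They vanish for $m<0$. Also $E_1^1=\mathbb Z/12$ and $E_2^2=(\mathbb Z/2)^2$ [Ra].

**(K2)** We have $L_m^s=0$ if $m<0$ or $m=1$. Otherwise $L_m^s=\mathbb Z/2$, generated by $\alpha_1^{s-1}\bar\alpha_{m+1}$, where $\bar\alpha_{m+1}$ generates the 2-part of $E^1_m$ ([AM, Corollary 6.2.3] and [MRW, §4]). In particular $\ell$ is surjective for $s\ge1$.

For $m\ge2$ define $T_m=\ker(\ell:E_m^{\sigma(m)}\to L_m^{\sigma(m)})$.

**Theorem E.** *For $m\ge0$ and $s>\sigma(m)$, the map $\ell:E^s_m\to L^s_m$ is injective. For $m\ge2$, the group $T_m$ is as in the table.*

Until the end of §4 we work at the prime 2, with $BP$ in place of $MU$.

### A relative Ext functor

Let $M$ be a $BP_*BP$-comodule in nonnegative weights, and let $\Omega(M)$ be its normalized cobar complex, with cohomology $E(M)$. It is a left differential graded module over $\Omega=\Omega(BP_*)$. The cocycle $a=[t_1]$ represents $\alpha_1$, and $dv_1=2a$.

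Let $a^{-1}\Omega(M)$ be the colimit of shifts of $\Omega(M)$ under left multiplication by $a$. Its cohomology $L(M)$ is killed by 2. Let $\Phi(M)$ be the mapping fibre of $\Omega(M)\to a^{-1}\Omega(M)$, and let $G(M)$ be its cohomology. There is a long exact sequence
$$\cdots\to L_{m+1}^{s-1}(M)\to G_m^s(M)\to E_m^s(M)\to L_m^s(M)\to\cdots.\tag{2.1}$$
Write $G=G(BP_*)$. By (K2),
$$G_m^s=\ker(\ell)\quad\text{for }s\ge2.\tag{2.2}$$

The construction has the following properties.

- The functor $\Phi$ is exact and commutes with filtered colimits. The connecting maps for $G(-)$ send bidegree $(m,s)$ to $(m-1,s+1)$.
- The complex $\Phi(BP_*)$ is a right differential graded $\Omega$-module. Right multiplication by cocycles gives pairings $G\otimes E(M)\to G(M)$, natural in $M$.
- If $M$ lies in weights $\ge w$, then $\Omega(M)$ lies in stems $\ge w$. Hence $G_m^s(M)=0$ for $m<w-1$.

Let $I=(2,v_1,v_2,\dots)$ and $Q^j=I^j/I^{j+1}$. Then
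$$Q=\bigoplus_jQ^j=\mathbb F_2[q_0,q_1,\dots],$$
where $q_i$ is the class of $v_i$ (with $v_0=2$) and has weight $2^i-1$. We call the map $G\to G(Q^0)$ *reduction*.

**Lemma 2.1.** *Let $s\ge1$.*

*(a) If $G_m^s(Q^j)=0$ for all $j\ge i$, then $G_m^s(I^i)=0$.*

*(b) Suppose $g\in G_m^s$ reduces to $u$, and the classes $q_0^ju$ span $G_m^s(Q)$. Then $g$ generates $G_m^s$.*

*Proof.* For $j\geq i$, let $\mathrm{Fil}^j$ be the image of $G_m^s(I^j)$ in $G_m^s(I^i)$. The comodule $I^{j+1}/2I^j$ lies in weights $\ge j+1$. So $2:G_m^s(I^j)\to G_m^s(I^{j+1})$ is onto for $j>m$, and $\mathrm{Fil}^{j+1}=2\,\mathrm{Fil}^j$ for such $j$.

The group $E_m^s(I^i)$ is finitely generated over $\mathbb Z_{(2)}$ and rationally zero. By (2.1), $G_m^s(I^i)$ therefore has finite exponent. Hence $\mathrm{Fil}^j=0$ for large $j$.

Part (a) now follows from the exact sequences $G(I^{j+1})\to G(I^j)\to G(Q^j)$. For (b), the map $2^j:BP_*\to I^j$ sends $g$ to a lift of $q_0^ju$. So $2^jg$ generates $\mathrm{Fil}^j/\mathrm{Fil}^{j+1}$. ∎

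## 3. The associated graded

The quotient $BP_*BP/I$, graded by weight, is the dual Steenrod algebra $\mathbb F_2[\xi_1,\xi_2,\dots]$. It coacts on $Q$ by $q_n\mapsto\sum_i\xi_{n-i}^{2^i}\otimes q_i$ [Ra, §4.4]. In particular $E_m^s(\mathbb F_2)$ is the classical Adams $E_2$-page in stem $m$ and filtration $s$. The class $\alpha_1$ reduces to $h_0$.

Put $A=G(\mathbb F_2)$. Since $h_0^{-1}E(\mathbb F_2)=\mathbb F_2[h_0^{\pm1}]$, the group $A_m^s$ is the Adams $E_2$-term when $m>0$. For $m\le0$ it is zero, except that $A_{-1}^s=\mathbb F_2$ for $s\le0$.

We need the standard description of the edge of the Adams chart. For $k\ge0$, the next table lists all of $A^s_m$ in the stated ranges.

| filtration $s$ | range | nonzero groups |
|---|---|---|
| $4k$ | $m\le8k+2$ | $\mathbb F_2\{z_k\}$ in stem $8k-1$; only $h_1$-multiples in stem $8k+1$ |
| $4k+1$ | $m\le8k+1$ | $\mathbb F_2\{u_k\}$ in stem $8k+1$ |
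| $4k+2$ | $m\le8k+4$ | $\mathbb F_2\{u_kh_1\}$ in stem $8k+2$; $\mathbb F_2\{w_k\}$ in stem $8k+3$ |
| $4k+3$ | $m\le8k+6$ | $\mathbb F_2\{u_kh_1^2\}$ in stem $8k+3$, with $u_kh_1^2=w_kh_0$ |

In addition,
$$A_{8k+7}^{4k+2}=\mathbb F_2\{x_k\},\qquad x_kh_0^2=z_{k+1},\qquad x_0=h_0h_3.$$
The Adams operator $P=\langle-,h_0^4,h_3\rangle$ satisfies
$$Pu_k=u_{k+1},\qquad P(u_kh_1)=u_{k+1}h_1,\qquad Pz_{k+1}=z_{k+2},$$
with zero indeterminacy. Multiplying by $h_0^2$ shows that also $Px_k=x_{k+1}$.

These facts are Adams's vanishing and periodicity theorems [Ad; Ra, §3.4], combined with the chart through stem 26 [Ra, Appendix A3]. In the usual names, $u_k=P^kh_1$ and $w_k=h_0P^kh_2$.

Let $M$ be a comodule killed by $I$, with weight $d$ part $M_d$. Write its coaction as
$$x\mapsto1\otimes x+\xi_1\otimes D_1x+\xi_1^2\otimes D_2x+\cdots.$$
The increasing weight filtration of $M$ gives a convergent spectral sequence
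$$\bigoplus_{d\ge0}A_{m-d}^s\otimes M_d\ \Longrightarrow\ G_m^s(M).\tag{3.1}$$
(The analogous spectral sequence for Ext is used in [IKLRZ], following Burklund and Xu.) Writing $u[x]$ for $u\otimes x$, we have
$$d_1(u[x])=uh_0[D_1x],\qquad d_2(u[x])=uh_1[D_2x]\quad\text{if }uh_0=0.$$
For the second formula, choose a cochain $v$ with $dv=u\cdot[\xi_1]$. Then apply the cobar differential to $u\otimes x+v\otimes D_1x$ and use $D_1^2=0$.

On $Q$ the operators $D_1,D_2$ are $q_0$-linear, and
$$\begin{gathered}D_1q_1=q_0,\qquad D_1(q_1q_2)=q_0q_2,\qquad D_1q_1^4=0,\\ D_2q_1^2=q_0^2,\quad D_2q_2=q_1,\quad D_2(q_1q_2)=q_1^2,\quad D_2(q_1^2q_2)=q_1^3+q_0^2q_2,\quad D_2q_1^5=0.\end{gathered}\tag{3.2}$$

**Proposition 3.1.** *For $m\geq-1$ and $s>\sigma(m)$ we have $G_m^s(Q)=0$. For $m=8k+r$ with $k\ge0$, the group $G_m^{\sigma(m)}(Q)$ is:*

- *spanned by the $q_0^ju_k$ if $r=1$, and by the $q_0^ju_kh_1$ if $r=2$;*
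- *$\mathbb F_2$, lying in the summand $G(Q^0)$, if $r=3$ or $7$;*
- *zero if $r=4$ or $5$;*
- *$\mathbb F_2$, lying in the summand $G(Q^1)$, if $r=6$.*

*Proof.* In filtrations $4k,\ 4k+1,\ 4k+2,\ 4k+3$, the first page of (3.1) vanishes below stems $8k-1,\ 8k+1,\ 8k+2,\ 8k+3$ respectively. This proves the vanishing statement, except in bidegree $(8k+4,4k+3)$. The first page also gives the cases $r=1,2$.

*Bidegrees $(8k+3+d,\,4k+3)$ with $0\le d\le3$.* The first page is $u_kh_1^2[Q_d]$. No differential leaves it, since filtration $4k+4$ is zero below stem $8k+7$. The only incoming differentials are $d_1$ on $w_k[Q_{d+1}]$ and $d_2$ on $u_kh_1[Q_{d+2}]$. Therefore
$$G_{8k+3+d}^{4k+3}(Q)\cong Q_d/(D_1Q_{d+1}+D_2Q_{d+2}).$$
Bases of $Q_0,\dots,Q_5$ over $\mathbb F_2[q_0]$ are
$$\{1\},\quad\{q_1\},\quad\{q_1^2\},\quad\{q_1^3,q_2\},\quad\{q_1^4,q_1q_2\},\quad\{q_1^5,q_1^2q_2\}.$$
By (3.2), the quotient is $\mathbb F_2\{1\},\ 0,\ 0,\ \mathbb F_2\{q_2\}$ for $d=0,1,2,3$. This gives the remaining vanishing and the cases $r=3,5,6$.

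*The case $r=4$.* The first page in bidegree $(8k+4,4k+2)$ is $w_k[Q_1]\oplus u_kh_1[Q_2]$. The differential $d_1$ is injective on the first summand. The second summand is killed by $d_2(u_k[q_0^iq_1q_2])=u_kh_1[q_0^iq_1^2]$.

*The case $r=7$.* The first page is $z_{k+1}[Q_0]$. We have $d_1(x_kh_0[q_0^iq_1])=z_{k+1}[q_0^{i+1}]$, so only $z_{k+1}\in G(Q^0)$ remains. ∎

By Lemma 2.1(a), for all $i\ge0$ we get
$$G_m^s(I^i)=0\quad\text{for }s>\sigma(m).\tag{3.3}$$
In particular the reduction $G_m^{\sigma(m)}\to A_m^{\sigma(m)}$ is onto for $r=1,2,3,7$, because then $\sigma(m)+1>\sigma(m-1)$.

## 4. The 2-primary edge

We first construct two auxiliary classes.

**Lemma 4.1.** *(a) There is a class $y\in G_7^2\subset E_7^2$ that reduces to $h_0h_3$. It satisfies $\alpha_1^3y=0$.*

*(b) Let $R'=Q^1/\mathbb F_2\{q_0,q_1\}$. There is a class $\varepsilon\in E_3^2(I)$ with image $h_0^2[q_2]$ in $E_3^2(R')$.*

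*Proof.* For $i\ge1$ write $d[t_1^{2^i}]=2b_i$. As $\Omega$ is torsion free, $b_i$ is a cocycle. Since $dv_1=2[t_1]$, the cochain
$$y_i=[t_1|t_1^{2^i}]+v_1b_i$$
is a cocycle. It reduces to $h_0h_i$.

With Hazewinkel generators,
$$\eta_Rv_1=v_1+2t_1,\qquad \eta_Rv_2=v_2-5v_1t_1^2-3v_1^2t_1+2t_2-4t_1^3.$$
The classes $\bar\alpha_4$ and $\bar\alpha_8$ are represented by
$$c_4=\tfrac1{16}\,d(v_1^4+8v_1v_2),\qquad c_8=\tfrac1{32}\,d(v_1^8+16v_1^5v_2)$$
[MRW, §4]. Substituting the formulas for $\eta_R$ gives
$$c_4\equiv[t_1^4]+v_2[t_1],\qquad c_8\equiv0\qquad\bmod(2,v_1).$$

By (K2), one of the cocycles $y_3$ and $y_3+ac_8$ represents an element $y$ of $\ker\ell=G_7^2$. Both reduce to $h_0h_3$. Finally $\alpha_1^3y\in G_7^5=0$ by (3.3). This proves (a).

The cocycle $ac_4-y_2$ is congruent to $[t_1|t_1]v_2$ modulo $(2,v_1)$. So it lies in $I\Omega=\Omega(I)$, and its class satisfies (b). ∎

Next we lift the Adams operator to $G$. The idea is that of Andrews's periodicity operator over $\mathbb C$ [An].

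**Lemma 4.2.** *Let $m>0$, and let $g\in G_m^s$ satisfy $g\alpha_1^3=0$ and reduce to $u$. Then there is $g'\in G_{m+8}^{s+4}$ whose reduction lies in $Pu$. If $cg=0$ for an integer $c$ and $G_{m+1}^{s+2}=0$, then $cg'=0$.*

*Proof.* Choose $g'$ in the Massey product $\langle g,\alpha_1^3,y\rangle$, formed in the right $\Omega$-module $\Phi(BP_*)$. Its reduction lies in
$$\langle u,h_0^3,h_0h_3\rangle\subset\langle u,h_0^4,h_3\rangle.$$
If $cg=0$, then $cg'\in\langle0,\alpha_1^3,y\rangle=G_{m+1}^{s+2}\cdot y$. ∎

By (3.3), every element of $G_{8k+7}^{4k+2}$ is killed by $\alpha_1^3$. Starting from $y$ and iterating Lemma 4.2, we obtain classes
$$\tilde x_k\in G_{8k+7}^{4k+2}\quad\text{reducing to }x_k\qquad(k\ge0).\tag{4.1}$$
Related classes appear in [IKLRZ]. The differentials $d_2(h_3g^k)=h_0h_2\cdot h_2g^k$ of that paper are a counterpart of the case $r=2$ below.

**Proposition 4.3.** *Let $m=8k+r\ge2$. For $r=1,\dots,7$, the group $G_m^{\sigma(m)}$ is respectively*
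$$\mathbb Z/8,\quad\mathbb Z/2,\quad\mathbb Z/2,\quad0,\quad0,\quad\mathbb Z/2,\quad\mathbb Z/2.$$

*Proof.* Put $s=\sigma(m)$. We use Proposition 3.1, Lemma 2.1 and (3.3) throughout.

*The cases $r=4,5$.* Here $G_m^s(Q)=0$, so $G_m^s=0$.

*The cases $r=3,7$.* Here $G_m^s(I)=0$ and reduction is onto. So $G_m^s\cong A_m^s=\mathbb F_2$.

*The case $r=6$.* Both $G_m^s(I^2)$ and $G_{m-1}^{s+1}(I^2)$ vanish. Hence $G_m^s(I)\cong G_m^s(Q^1)=\mathbb F_2$. Consider the exact sequence
$$G_{8k+7}^{4k+2}\to A_{8k+7}^{4k+2}\to G_m^s(I)\to G_m^s\to A_m^s=0.$$
The first map is onto by (4.1). Thus $G_m^s=\mathbb Z/2$.

*Upper bounds for $r=1,2$.* The group $G_m^s$ is nonzero and cyclic, generated by any lift of $u_k$ or $u_kh_1$ respectively. For $k=0$, the facts (K1), (K2), (2.1) and (2.2) give $8G_1^1=0$ and $2G_2^2=0$.

For every $k$ we have $G_m^{s+3}=0$ and $G_{m+1}^{s+2}=0$. So Lemma 4.2 takes a generator in stem $m$ to a generator in stem $m+8$, without increasing the order. By induction, $G_m^s$ is killed by 8 if $r=1$ and by 2 if $r=2$. This settles $r=2$.

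*Lower bound for $r=1$.* Here $k\ge1$. Put $H(M)=G_{8k+2}^{4k}(M)$. This is the source of the connecting maps into $G_m^s(-)$. Let $R=Q^1/\mathbb F_2\{q_0\}$ and consider
$$H(I)\to H(Q^1)\to H(R)\to H(R').\tag{4.2}$$

The second map is injective, because $H(\mathbb F_2)=A_{8k+2}^{4k}=0$.

The kernel of the third map is the image of $A_{8k+1}^{4k}[q_1]$. The group $A_{8k+1}^{4k}$ consists of $h_1$-multiples. The cocycle $[\xi_1^2]q_1$ representing $h_1[q_1]$ is the coboundary of $q_2$ in $\Omega(R)$. So the third map is injective as well.

The comodule $R'$ has basis $q_2,q_3,\dots$ in weights $3,7,\dots$. By (3.1), $H(R')$ is spanned by $z_k[q_2]$. This class equals $x_{k-1}h_0^2[q_2]$, which is the image of $\tilde x_{k-1}\,\varepsilon\in H(I)$. So the composite (4.2) is onto, and therefore each of its three maps is onto.

Finally, $Q^2/q_0Q^1$ lies in even weights, so $H(Q^2/q_0Q^1)=0$ by (3.1).

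The long exact sequences now show that all four maps
$$G_m^s(Q^0)\xrightarrow{q_0}G_m^s(Q^1)\xrightarrow{q_0}G_m^s(Q^2),\qquad G_m^s(I^2)\to G_m^s(I)\to G_m^s$$
are injective. Let $g\in G^s_m$ lift $u_k$. Its image under $4:BP_*\to I^2$ maps to $q_0^2u_k\ne0$. So this image is nonzero in $G_m^s(I^2)$, and hence $4g\ne0$ in $G_m^s$. ∎

## 5. Odd primes and the proof of Theorem E

The next lemma is a standard kind of vanishing line; compare [MW]. We include the proof because we need the exact edge.

**Lemma 5.1.** *Let $p$ be odd and $s>0$. Then $(E_m^s)_{(p)}$ is zero for $m<\mu_p(s)$ and is $\mathbb Z/p$ for $m=\mu_p(s)$.*

*Proof.* Use $BP$ at $p$ and $I=(p,v_1,\dots)$. The May spectral sequence [Ra, §3.2] shows that the cohomology of $BP_*BP/I=\mathbb F_p[t_1,t_2,\dots]$ is a subquotient of
$$\Lambda(h_{i,j})\otimes\mathbb F_p[b_{i,j}]\qquad(i\ge1,\ j\ge0).$$
Here $h_{i,j}$ has filtration 1 and weight $p^j(p^i-1)$. The class $b_{i,j}$ has filtration 2 and weight $p^{j+1}(p^i-1)$.

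Every generator other than $h_{1,0}$ has weight at least $p(p-1)$. So among monomials of filtration $s=2a+\delta$, the unique one of least weight is $h_{1,0}^\delta b_{1,0}^a$. Its stem is $\mu_p(s)$.

Filtering $Q=\mathbb F_p[q_0,q_1,\dots]$ by weight, we find that $E_m^s(Q)$ vanishes for $m<\mu_p(s)$. For $m=\mu_p(s)$ it is spanned by the classes $q_0^jh_{1,0}^\delta b_{1,0}^a$.

The proof of Lemma 2.1 applies with $E$ in place of $G$ and $p$ in place of 2. It gives the asserted vanishing. It also shows that the group at $m=\mu_p(s)$ is generated by the class of $[t_1]^\delta\beta^a$, where $\beta=\frac1p\,d[t_1^p]$.

This class is killed by $p$, since $p[t_1]$ and $p\beta$ are coboundaries. It is nonzero in the cohomology $\Lambda(h_{1,0})\otimes\mathbb F_p[b_{1,0}]$ of the quotient Hopf algebra $\mathbb F_p[t_1]/(t_1^p)$. ∎

*Proof of Theorem E.* We have $\sigma(m)\ge2$ for $m\ge2$. So the 2-primary statements follow from (2.1), (2.2), (3.3) and Proposition 4.3.

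All odd torsion lies in $\ker\ell$, and we locate it with Lemma 5.1. There is none in stem 0. For $p\ge5$ we have $\mu_p(s)\ge3s$, so $\sigma_p(m)\le m/3<\sigma(m)$ when $m\ge1$.

For $p=3$ and $r=0,\dots,7$, the values of $\sigma_3(8k+r)-4k$ are $0,1,1,1,2,3,3,3$. So $\sigma_3(m)\le\sigma(m)$, with equality exactly for $r=0,1,4,5,6$. For $r=0,1,4,5$ we have $m=\mu_3(\sigma(m))$, and the 3-part of $T_m$ is $\mathbb Z/3$. For $r=6$ the weight $12k+9$ is odd, and the 3-primary cobar complex is zero in odd weights. ∎

## 6. The slices of the η-torsion sphere

In this section the base is a prime field. Put
$$\Gamma=\operatorname{fib}(\mathbf 1\to\mathbf 1[\eta^{-1}]),\qquad C=\mathbf 1/\eta.$$
Call $X$ *$c$-connective* if $\underline\pi_{m+n\alpha}X=0$ for all $m<c$ and all $n$. This property is preserved by colimits, extensions and $\Sigma^{\pm\alpha}$.

Let $f_q$ and $s_q$ be the effective cover and slice functors. They are exact and preserve colimits, and $f_q\Sigma^\alpha=\Sigma^\alpha f_{q-1}$. We use four known results.

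**(S1)** The functor $f_q$ preserves $c$-connective objects [B1, Proposition 4].

**(S2)** The spectrum $f_q\mathrm{MGL}$ is $q$-connective. Indeed, it is a colimit of spectra $\Sigma^{i+i\alpha}\mathrm{MGL}$ with $i\ge q$ [Sp, §4].

**(S3)** The unit of $\mathrm{MGL}$ extends to a map $C\to\mathrm{MGL}$. Let $Y$ be its cofibre. For each $b$ there is a map $Y'\to Y$ with $b$-connective cofibre, where $Y'$ is a finite extension of spheres $S^{i+i\alpha}$ with $i\ge2$.

This is the Schubert cell structure of $\mathrm{MGL}$ [Ho, §3; RSØ1, §3]. One takes for $Y'$ the Thom spectrum over a large finite Grassmannian, modulo the Thom spectrum $C$ over $\mathbb P^1$.

**(S4)** Slices are naturally modules over $s_0\mathbf 1=\mathrm M\mathbb Z$, and
$$s_n\mathbf 1\simeq\bigvee_m\Sigma^{m+n\alpha}\,\mathrm M E_m^{n-m}.$$
The resulting identification $\underline\pi_{m+n\alpha}s_n\mathbf 1=E_m^{n-m}$ is multiplicative, as it comes from the cosimplicial ring $\mathrm{MGL}^{\wedge\bullet+1}$. Under it, $\eta$ acts as $\alpha_1$ [RSØ1, §2].

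Both (S2) and (S4) are deduced in these references from the Hopkins–Morel isomorphism $\mathrm{MGL}/(x_1,x_2,\dots)\simeq\mathrm M\mathbb Z$. That isomorphism holds after inverting $e$ by [Ho], and integrally by [BH2].

The following lemma is a variant of the convergence results of [RSØ1, §3]. It lets us work with sheaves without taking inverse limits.

**Lemma 6.1.** *The connectivity of $f_q\Gamma$ tends to infinity with $q$.*

*Proof.* Let $c(X)$ be the lower limit, as $q\to\infty$, of the connectivity of $f_qX$. Then $c(\Sigma^{i+j\alpha}X)=c(X)+i$. The condition $c(X)\ge b$ is preserved by extensions and retracts. By (S1), it holds for every $b$-connective $X$. In particular $c(C)\ge0$.

By (S3), $c(Y\wedge C)\ge\min\{c(C)+2,\,b\}$ for every $b$. So $c(Y\wedge C)\ge c(C)+2$. By (S2), $c(\mathrm{MGL}\wedge C)=\infty$. The cofibre sequence
$$\Sigma^{-1}Y\wedge C\to C\wedge C\to\mathrm{MGL}\wedge C$$
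then gives $c(C\wedge C)\ge c(C)+1$.

The square of $\eta$ acts as zero on the cofibre $C$ of $\eta$. So $C$ is a retract of $C\wedge\mathbf 1/\eta^2$, which is an extension of $C\wedge C$ by $\Sigma^\alpha C\wedge C$. Therefore
$$c(C)\ge c(C\wedge C)\ge c(C)+1,$$
and so $c(C)=\infty$.

Finally, $\Gamma$ is the colimit of the fibres of $\eta^r:\mathbf 1\to\Sigma^{-r\alpha}\mathbf 1$. The successive cofibres of this sequence are $\Sigma^{-1-r\alpha}C$ for $r\ge1$. The spectra $f_q\Sigma^{-1-r\alpha}C=\Sigma^{-1-r\alpha}f_{q+r}C$ become highly connective as $q\to\infty$, uniformly in $r$. ∎

The functor $K\mapsto\Sigma^{n\alpha}\mathrm M\mathbb Z\otimes K$ from $D(\mathbb Z)$ to $\mathrm M\mathbb Z$-modules preserves colimits. It is fully faithful, because weight zero motivic cohomology is $\mathbb Z$ in degree 0. By (S4), its image contains the $n$th slice of every sphere, and hence $s_n\Gamma$. Thus
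$$s_n\Gamma\simeq\bigvee_m\Sigma^{m+n\alpha}\,\mathrm MB_m^{n-m}$$
for abelian groups $B_m^s$ that fit into exact sequences
$$E_{m+1}^{s-1}\xrightarrow{\ell}L_{m+1}^{s-1}\to B_m^s\to E_m^s\xrightarrow{\ell}L_m^s.$$

We record three consequences.

- $B_m^s=0$ if $m<-1$, or if $m\ge-1$ and $s>\sigma(m)$. For $m<-1$ all terms vanish. For $s\ge2$ use (K2) and Theorem E. The remaining cases are $s=1$ and $m\in\{-1,0\}$. There we also use that $E_0^0\to L_0^0$ is onto and that $L_1^0=0$.
- $B_m^{\sigma(m)}=T_m\subset E_m^{\sigma(m)}$ for $m\ge2$.
- $B_1^1\to E_1^1=\mathbb Z/12$ is onto.

For every $X$ there is a natural edge map
$$\underline\pi_{m+n\alpha}X\cong\underline\pi_{m+n\alpha}f_nX\to\underline\pi_{m+n\alpha}s_nX.$$

**Proposition 6.2.** *Let $m\ge0$. Then $\underline\pi_{m+n\alpha}\Gamma=0$ for $n>N(m)$. For $n=N(m)$, the edge map identifies this sheaf with the constant sheaf $B_m^{\sigma(m)}$.*

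*Proof.* Let $q>N(m)$. Since $N$ is nondecreasing, $B_{m'}^{q-m'}=0$ for all $m'\le m$. Motivic Eilenberg–Mac Lane spectra are 0-connective, so $s_q\Gamma$ is $(m+1)$-connective.

By Lemma 6.1, $f_q\Gamma$ is $(m+1)$-connective for large $q$. Descending induction along the cofibre sequences $f_{q+1}\Gamma\to f_q\Gamma\to s_q\Gamma$ extends this to all $q>N(m)$. This proves the vanishing.

For $n=N(m)$, the spectrum $f_{n+1}\Gamma$ is $(m+1)$-connective, so the edge map is an isomorphism. Its target is $B_m^{\sigma(m)}$, because $\underline\pi_{i+0\alpha}\mathrm MB$ is the constant sheaf $B$ for $i=0$ and is zero otherwise. ∎

## 7. Proofs of the main theorems

Every field $F$ is essentially smooth over its prime field. Homotopy sheaves commute with this base change [Ho, Appendix A], which is exact and preserves constant sheaves. So the results of §6 pull back to $F$.

*Proof of Theorem A.* By the η-fracture square, $\Gamma$ is the fibre of $X\to X[\eta^{-1}]$ for both $X=\mathbf 1$ and $X=\hat{\mathbf 1}$. Consider the exact sequence
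$$\underline\pi_{m+n\alpha}\Gamma\to\underline\pi_{m+n\alpha}X\to\underline\pi_{m+n\alpha}X[\eta^{-1}]\to\underline\pi_{m-1+n\alpha}\Gamma\to\underline\pi_{m-1+n\alpha}X.$$
For $n>N(m)$, both sheaves of $\Gamma$ vanish by Proposition 6.2. This gives the isomorphism.

Now let $n=N(m)$ and choose $r>n$. The spectrum $\Sigma^{r\alpha}\mathbf 1$ is $r$-effective, so $s_n\mathbf 1\simeq s_n(\mathbf 1/\eta^r)$. By naturality of the edge map, the composite
$$B_m^{\sigma(m)}=\underline\pi_{m+n\alpha}\Gamma\to\underline\pi_{m+n\alpha}X\to\underline\pi_{m+n\alpha}(\mathbf 1/\eta^r)\to E_m^{\sigma(m)}$$
is the map $B\to E$ of §6. It is nonzero for $m=1$, and it is the inclusion of $T_m\neq0$ for $m\ge2$. This proves the statements about the kernel.

It remains to prove surjectivity for $m\ge2$. If $N(m-1)<n$, then $\underline\pi_{m-1+n\alpha}\Gamma=0$. Otherwise $N(m-1)=n$ and $m-1\ge3$. In that case the last map of the exact sequence is injective, by what we just proved. ∎

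*Proof of Theorem B.* For $m\le0$ this is Morel's computation, so let $m\ge1$.

The contraction of $\underline\pi_{m+n\alpha}\mathbf 1$ is $\underline\pi_{m+(n+1)\alpha}\mathbf 1$ [Mo]. So vanishing in one weight implies vanishing in all higher weights. By Theorem A the sheaf is nonzero in weight $N(m)$, and hence in all weights $n\le N(m)$. For $n>N(m)$ it is isomorphic to $\underline\pi_m\mathbf 1[\eta^{-1}]$.

It remains to decide when this last sheaf vanishes. Homotopy sheaves are unramified, so this can be checked on the function fields $K$ of smooth connected $F$-schemes. Write $W(K)$ for the Witt ring.

Suppose $\operatorname{char}F\ne2$. By [BH1, §1.2], for $m>0$,
$$\pi_m\big(\mathbf 1_K[\eta^{-1}]\big)_{(2)}=\begin{cases}\operatorname{coker}\big(8j:W(K)_{(2)}\to W(K)_{(2)}\big)&m=4j-1,\\ \ker\big(8j:W(K)_{(2)}\to W(K)_{(2)}\big)&m=4j,\\ 0&\text{otherwise.}\end{cases}$$
For $K=F(\sqrt{-1})$ we have $2W(K)=0$, so the first two groups are nonzero. Hence the 2-localized sheaf vanishes exactly under condition (1).

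Away from 2 we have
$$\pi_m\big(\mathbf 1_K[\eta^{-1}]\big)[1/2]=W(K)[1/2]\otimes\pi_m^{\rm top}$$
by [B2]; see also [BH1]. If $F$ is not formally real, then $W(K)[1/2]=0$ for all $K$. If $F$ is formally real, a signature splits off a copy of $\mathbb Z$ from $W(F)$. Hence the sheaf vanishes after inverting 2 exactly under condition (2).

This proves the vanishing criterion. When (1) and (2) hold and $m\geq 2$, Theorem A identifies the top sheaf with $T_m$.

Now suppose $\operatorname{char}F=2$, so that $2\eta=0$. Multiplication by 2 is invertible on the fibre of $\mathbf 1\to\mathbf 1_2^\wedge$, so $\eta$ acts there as zero. Thus $\mathbf 1[\eta^{-1}]\simeq\mathbf 1_2^\wedge[\eta^{-1}]$. By [BH2, §1.2], over any field $K$ of characteristic 2,
$$\pi_{**}\mathbf 1_2^\wedge\cong E_{(2)}\otimes_{\mathbb Z[\eta]}K_*^{MW}(K)_2^\wedge.$$
Inverting $\eta$ and using (K2), we find that $\pi_m\mathbf 1_K[\eta^{-1}]$ is zero for $m=1$ and is $W(K)\ne0$ for $m\ge2$. Since $N(1)=2$, the theorem follows. ∎

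*Proof of Corollary C.* Let $m>0$ with $m\equiv1,2\pmod 4$. Passing to the colimit over $n$ in [ORØ, Theorem 1.1] shows that the $m$th stem of $\hat{\mathbf 1}[1/e][\eta^{-1}]$ vanishes. Now invert $e$ in Theorem A. ∎

*Proof of Theorem D.* Morel's splitting writes $\mathbf 1_{(p)}$ as a sum of two spectra, with $\eta$ zero on the first and invertible on the second. Both $\hat{\mathbf 1}_{(p)}$ and $\Gamma_{(p)}$ are the first summand.

Since $L_{(p)}=0$, we have $B_{(p)}=E_{(p)}$. The function $m+\sigma_p(m)$ is increasing, so the proof of Proposition 6.2 applies to $\Gamma_{(p)}$ with this function in place of $N$. Lemma 5.1 supplies the required vanishing and the value $\mathbb Z/p$ on the edge. ∎
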